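# Bad Sequences Are Lower Bounds: Lossy Rewriting of Words, Terms and Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length of controlled bad sequences bounds the complexity of well-structured systems from above. We prove a general converse that uses no ordinal notations. It has three applications.

- Reachability in lossy term rewriting is complete for the length function of Kruskal's theorem.
- Reachability in graph rewriting modulo minors is hard for the length function of Friedman's gap theorem, and its decidability is unprovable in Π¹₁-CA₀.
- Over k ≥ 2 letters, Post embedding, lossy rewriting and lossy channel reachability are $\mathbf F_{\omega^{k-1}}$-complete. This closes the gap left by Karandikar and Schmitz.

## 1. Introduction

A sequence $x_0,x_1,\dots$ in a quasi-order is *bad* if $x_i\not\le x_j$ whenever $i<j$. In a well-quasi-order (wqo), bad sequences of controlled growth have a maximal length. This *length function* bounds the running time of the standard algorithms for lossy systems.

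Lower bounds have been proved one model at a time. The established method [17] encodes ordinals in configurations and runs Hardy computations forwards and backwards. Every step must be robust against losses. Karandikar and Schmitz [8] identify this robustness as the limiting factor of their construction.

### Previous results

We use the fast-growing classes $\mathbf F_\alpha$ of [15].

- The Hardy method gives completeness for $\mathbf F_\omega$ [14], $\mathbf F_{\omega^\omega}$ [3] and $\mathbf F_{\omega^{\omega^\omega}}$ [6], for every finite tower of ω's [1], and for $\mathbf F_{\varepsilon_0}$ [5]. To my knowledge, $\mathbf F_{\varepsilon_0}$ is the largest lower bound known for reachability in a natural class of well-structured systems.
- For terms, Weiermann [19] and Lepper [11] showed that derivation lengths of simply terminating systems are cofinal with the Hardy functions below the small Veblen ordinal. These results concern the length of derivations, not the hardness of reachability.
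- For graph rewriting with edge contraction, coverability is decidable by the graph minor theorem [7]; see also [2, 10]. I know of no lower bound that reflects the strength of the minor ordering.
- For words over k ≥ 4 letters, [8] proves $\mathbf F_{\omega^{k-2}}$-hardness. The upper bounds given there are $\mathbf F_{\omega^{k-1}}$ for lossy rewriting and $\mathbf F_{\omega^{k-1}+1}$ for Post embedding.

### New results

Let $\mathrm{Time}[L]$ be the class of problems decided on each input $w$ in fewer than $L(p(|w|))$ deterministic steps, for some elementary $p$. Hardness for these classes is under elementary many-one reductions.

Order the set $\mathcal P_f(X)$ of finite subsets of $X$ by putting $A\le B$ if every element of $A$ lies below an element of $B$.

Informally, a problem *implements* a quasi-order if it can simulate lossy counters together with two lossy registers, whose contents can be guessed and compared with a pattern. Section 2 gives the definition.

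**Theorem A.** Let $(X_n)$ be a family of quasi-orders and Π a decision problem.

1. Suppose that elements $x_{n,j}\in X_n$ can be computed in time elementary in $n+j$, and that the first $L(n)$ of them form a bad sequence. If Π implements $(X_n)$, then Π is $\mathrm{Time}[L]$-hard.
2. Suppose that the orders are uniformly decidable in elementary time, and that finite sets $X_{n,j}\subseteq X_n$ can be listed in time elementary in $n+j$. Let $L(n)<\infty$ be the maximal length of a bad sequence whose $j$-th element lies in $X_{n,j}$ for all $j$. If Π implements $(\mathcal P_f(X_n))$, then Π is $\mathrm{Time}[L]$-hard.

Part 2 makes the length function itself a lower bound, even when its growth rate is unknown.

**Terms.** *Lossy term reachability* takes a finite term rewriting system $R$ and ground terms $s,t$. It asks whether $s$ rewrites to $t$ using $R$ and the embedding rules $f(x_1,\dots,x_r)\to x_i$.

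Let $\mathcal S_n$ be the signature with $n$ symbols of each arity $0,\dots,n$. Let $K(n)$ be the maximal length of a sequence of ground $\mathcal S_n$-terms with $|t_i|\le n+i$ that is bad for homeomorphic embedding. It is finite by Kruskal's theorem.

**Theorem B.** Lossy term reachability is $\mathrm{Time}[K]$-complete. Hardness holds already for linear systems. In particular, the problem is not in $\mathbf F_{\varepsilon_0}$.

**Graphs.** Consider finite rooted trees labelled in $\{1,\dots,n\}$. A *gap embedding* is an injection φ preserving labels and infima, with one further condition. If $v$ is a child of $u$, every node strictly between $\varphi(u)$ and $\varphi(v)$ has label at least that of $v$.

Let $\mathrm{Fr}(n)$ be the maximal length of a sequence of such trees with $|T_i|\le n(i+1)$ that is bad for gap embedding. Friedman proved that $\mathrm{Fr}(n)$ is finite for all $n$, and that Π¹₁-CA₀ does not prove this [18].

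**Theorem C.** Reachability in graph rewriting modulo minors is $\mathrm{Time}[\mathrm{Fr}]$-hard. The theory Π¹₁-CA₀ does not prove that this problem is decidable.

**Words.** The following problems from [8] are recalled in Section 7.

**Theorem D.** For every fixed alphabet size k ≥ 2, the problems EP[Rat], LR[Rat], LR[1-bld] and LCS are $\mathbf F_{\omega^{k-1}}$-complete.

### The idea

The system guesses a bad sequence backwards, as $x_T,x_{T-1},\dots,x_0$. At each step it checks, separately for each $j$, that the new value lies above $x_j$ only if the old value lies above one of $x_0,\dots,x_{j+1}$. The first value may lie above $x_j$ only if a given Turing machine accepts within $j$ steps.

Losses can corrupt any single check. However, a budget counter that rises from zero must pass through every level below its final value, and its first passage through each level is free of loss.

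**Conventions.** Finite objects are coded by natural numbers in a standard way. Elementary bounds are taken to be increasing. A *reflection* is a map ρ such that $\rho(x)\le\rho(y)$ implies $x\le y$. Reflections preserve bad sequences.

## 2. From bad sequences to hardness

### Programs

A *program over $X$* has a finite nondeterministic control and finitely many counters, initially zero. Two of the counters are named $z$ and $c$. It also has two registers, `old` and `new`, which initially hold arbitrary elements of $X$. The instructions are:

- Increment, decrement or zero-test a counter. A decrement at zero blocks, as does a failed zero test.
- **guess**: set `old := new`, then give `new` an arbitrary value.
- **test**$(y)$, for a register $y$: let $x$ be the element coded by $c$. Set $z:=z+c$ and $c:=0$, and branch according to whether $x\le y$. If $c$ codes no element, either branch is allowed.

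A run is *successful* if it reaches a designated final state. We use two kinds of run.

An *$(e,n)$-perfect* run follows the instructions exactly, and has $z\ge e(n+c)$ at the start of every register test. This leaves room for an implementation of the test.

In a *faulty* run, counters and registers may decrease between instructions. Moreover, a register test may take the wrong branch, provided it ends with $z$ strictly below the initial value of $z+c$.

**Definition.** Π *implements* $(X_n)$ if there are an elementary function $e$ and an elementary-time map with the following property. The map sends $n$ and a program over $X_n$ to an instance of Π. The instance is positive if the program has a successful $(e,n)$-perfect run, and only if it has a successful faulty run.

### Budgets

We use the budget technique for lossy counter machines [12, 14]. A *budgeted computation* is a deterministic counter computation whose work counters, including $c$, take each token from $z$ and return it to $z$. It ends by returning all tokens and zero-testing the work counters.

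Its *budget* is the sum of $z$ and the work counters, counting any token in transit. The budget never increases. If it is the same at the end as at the start, then none of these counters suffered a loss and no test answered wrongly.

By the usual simulation of Turing machines, an elementary-time computation needs only an elementary budget.

### The transfer lemma

**Lemma 1.** Fix an elementary $e$. Let $M$ and Gen be Turing machines of size at most $n$, where Gen outputs an element $x_j\in X$ on input $j$ within $e(n+j)$ steps. In time elementary in $n$ one can construct a program over $X$ such that:

- **(a)** If $M$ accepts the empty input within $T$ steps and $x_0,\dots,x_T$ is bad, there is a successful $(e,n)$-perfect run.
- **(b)** If there is a successful faulty run, then $M$ accepts the empty input.

*Proof.* We use three conditions on $j$:

- First$(j)$: $x_j\not\le$ `new`, or $M$ accepts within $j$ steps.
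- Next$(j)$: $x_j\not\le$ `new`, or $x_i\le$ `old` for some $i\le j+1$.
- Last$(j)$: $x_0\le$ `new`.

Each can be evaluated by a budgeted computation with register tests. Including the room required at tests, a budget of $e'(n+j)$ suffices, where $e'$ is elementary and depends only on $e$.

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. Choose a constant $h$ with $\mathrm{tow}(i+h)\ge e'(i)$ for all $i$, and put
$$\tau_j=\mathrm{tow}(n+h+j),\qquad\text{so that }\tau_{j+1}=2^{\tau_j}.$$

The budgeted computation Check$(C)$ first determines whether its budget equals some $\tau_j$. This needs no additional tokens. Take repeated logarithms by halving, and stop if a number is not a power of two. Each halving frees a token with which to count that halving. The single token left after the halvings is used to count the logarithm.

If the budget is $\tau_j$, then Check$(C)$ evaluates $C(j)$ and blocks if it is false. Otherwise it simply returns.

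Define Loop$(C)$ as follows. The counter `fuel` and the auxiliary counter used to halve it lie outside the budget.

```
move all of z to fuel, and test z = 0
while fuel ≥ 2:
    fuel := floor(fuel/2)
    Check(C)
    z := z + 1
empty fuel
```

Consider a faulty execution of Loop$(C)$ that starts with $z=m$ and ends with $z=m'$. It has two properties.

**(i)** *If $m'\ge1$, then $m\ge2^{m'}$.* There are at least $m'$ iterations. Each starts with `fuel` at least 2 and at least halves it.

**(ii)** *If $\tau_j<m'$, then some Check evaluated $C(j)$ to true, with exact arithmetic and with every test truthful about the current register value.* Consider the first moment after the test $z=0$ at which the budget exceeds $\tau_j$. It results from the instruction $z:=z+1$. The preceding Check started with budget at most $\tau_j$ and ended with budget $\tau_j$. Its budget was therefore $\tau_j$ throughout.

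The program is:

1. Put an arbitrary number in $z$.
2. Execute guess; Loop(First).
3. Execute guess; Loop(Next) any number of times.
4. Execute Loop(Last).
5. Execute Loop(true) $n+h$ times, and succeed if $z\ge2$.

*Proof of (a).* Guess $x_T,x_{T-1},\dots,x_0$ in this order.

When `new` is $x_T$, First$(j)$ holds for $j<T$ by badness, and for $j\ge T$ because $M$ accepts. When `new` is $x_i$ and `old` is $x_{i+1}$, Next$(j)$ holds for $j<i$ by badness, and for $j\ge i$ because $i+1\le j+1$. Finally, Last holds.

So no Check blocks, and each Loop replaces $z$ by $\lfloor\log_2z\rfloor$. A sufficiently large choice in step 1 gives a successful run.

*Proof of (b).* Number the rounds of steps 2 and 3 as $1,\dots,p$. Let $m_r$ and $y_r$ be the values of $z$ and `new` at the end of round $r$. Call round $r$ *live* if there is a $j$ with
$$\tau_j<m_r\quad\text{and}\quad x_j\le y_r.$$

By (i) and step 5, step 4 ends with $z>\tau_0$. By (i) and (ii), $m_p>\tau_0$ and $x_0\le y_p$. Thus round $p$ is live.

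Suppose round $r\ge2$ is live, with witness $j$. Throughout its Loop we have `new` $\ge y_r\ge x_j$ and `old` $\le y_{r-1}$. By (ii), $x_i\le y_{r-1}$ for some $i\le j+1$. By (i),
$$m_{r-1}\ge2^{m_r}>\tau_{j+1}\ge\tau_i.$$
Hence round $r-1$ is live.

It follows that round 1 is live, say with witness $j$. Property (ii) for First$(j)$ shows that $M$ accepts. ∎

**Proof of Theorem A(1).** Take a problem in $\mathrm{Time}[L]$ and an input $w$, and put $n=p(|w|)$. Let $M$ be the deciding machine with $w$ built in, counting only the steps after $w$ has been written. Let Gen compute $j\mapsto x_{n,j}$.

Apply Lemma 1 with a parameter at least $n$, $|M|$ and $|\mathrm{Gen}|$, and with $e$ large enough for both Gen and the implementation. If $M$ accepts, it does so within some $T<L(n)$ steps. So the resulting instance of Π is positive exactly when $M$ accepts. ∎

## 3. Generating long bad sequences

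A longest controlled bad sequence need not be easy to generate, since choosing even its first element may require a complete search. Passing to finite sets removes this difficulty. The idea of comparing downward-closed sets on finite pieces was suggested by Montalbán's work on computable linearizations [13].

Let $Y_0,Y_1,\dots$ be finite subsets of a quasi-order $X$. Call $a_0,\dots,a_j$ *admissible* if it is bad and $a_i\in Y_i$ for all $i$. For such a sequence put
$$D(a_0,\dots,a_j)=\{x\in Y_j: a_i\not\le x\text{ for all }i<j\}.$$
Let $D_j$ be a set of maximum cardinality among these, with ties broken in a fixed way. If no admissible sequence of length $j+1$ exists, put $D_j=\emptyset$.

**Lemma 2.** If an admissible sequence of length $L$ exists, then $D_0,\dots,D_{L-1}$ is bad in $\mathcal P_f(X)$.

*Proof.* Suppose $j<l<L$ and $D_j\le D_l=D(b_0,\dots,b_l)$. Every $x\in D_j$ lies below an element that is above none of $b_0,\dots,b_{l-1}$. Hence $x$ is above none of $b_0,\dots,b_j$. Therefore
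$$D_j\subseteq D(b_0,\dots,b_j)\setminus\{b_j\}.$$
But $b_j\in D(b_0,\dots,b_j)$ by badness. This contradicts the maximality of $|D_j|$. ∎

**Proof of Theorem A(2).** Take $Y_j=X_{n,j}$. Exhaustive search through $Y_0\times\dots\times Y_j$ computes $D_j$ in time elementary in $n+j$. Apply Lemma 2 and part 1. ∎

## 4. Term machines

One intermediate model serves for both terms and graphs.

### The ordering

Take a finite many-sorted signature in which each sort has a positive integer *width*. Terms are ground and well-sorted. The width of a term is the width of its sort.

A subterm occurrence $t'$ of $t$ is *exposed* if every subterm on the path from $t$ to $t'$, ends included, is at least as wide as $t'$. Define recursively
$$f(s_1,\dots,s_r)\preceq t\iff t\text{ has an exposed subterm }f(t_1,\dots,t_r)\text{ with all }s_i\preceq t_i.$$
If all widths are 1, this is homeomorphic embedding. We have:

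$$\text{If }s'\text{ is exposed in }s\text{ and }s\preceq t,\text{ then }s'\preceq t.\tag{1}$$

Indeed, unfold the definition along the path from $s$ to $s'$. This gives a path in $t$ on which every subterm is at least as wide as some subterm on the first path, and hence at least as wide as $s'$.

Transitivity of $\preceq$ follows from (1) by induction. Also, if $s\preceq t$ have the same sort, then $C[s]\preceq C[t]$ for every context $C$.

Finite sets of terms of one sort can be written as lists, using a new sort of width 1 and new symbols nil and cons. This is a reflection from the order on finite sets. Indeed, every tail of a list is exposed, so by (1) each entry of the smaller list embeds in an entry of the larger one.

### The machines

A *term machine* has a finite nondeterministic control and finitely many sorted registers, initially empty. Its instructions are:

- **move** the content of one register to another of the same sort.
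- **build** $x:=f(y_1,\dots,y_r)$.
- **open** $f(y_1,\dots,y_r):=x$. Choose an exposed subterm $f(t_1,\dots,t_r)$ of the content of $x$, and put each $t_i$ in $y_i$. If there is no such subterm, block.

The $y_i$ are distinct, and $f$ has the sort of $x$. Source registers are emptied, and overwritten contents are discarded. We assume that the control state records which registers are full. A run is *exact* if every open chooses the whole term.

**Lemma 3.** Let $X_n$ consist of the terms of one sort δ, ordered by $\preceq$, over a signature constructible in time elementary in $n$. Then control-state reachability for term machines implements $(X_n)$. Perfect runs are simulated by exact runs. If all the given widths are 1, so are all the widths used by the machine.

*Proof.* Call the given sorts and symbols *data* sorts and symbols.

*Counters.* Use numerals over $0$ and $s$, in a new sort of width 1. An increment is a build. Opening $s$ amounts to a loss followed by a decrement. Opening $0$ and rebuilding it amounts to a loss followed by a zero test.

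*Guess.* Use a stack of data terms, in another new sort of width 1. Repeatedly pop arguments, build a data term from them, and push it. This can produce every data term, and produces only data terms.

*Test.* Let $x$ be the pattern coded by $c$. For a data term $t$, let $A(t)$ be the set of subterms $s$ of $x$ with $s\preceq t$. We have $s\preceq f(t_1,\dots,t_r)$ exactly when one of the following holds:

- $s=f(s_1,\dots,s_r)$ and $s_i\preceq t_i$ for all $i$;
- the sort of $f$ is at least as wide as $s$, and $s\preceq t_i$ for some $i$.

So $A(f(t_1,\dots,t_r))$ is computable from $x$, $f$ and the sets $A(t_i)$. Code these sets by numbers in $[0,B]$, where $B=2^{|x|}$. All the arithmetic on them is done by a budgeted computation using $z$, $c$ and private work counters.

The register $y$ may be far larger than the budget, so intermediate results must be stored outside the budget. Store a number $q$ as the pair of numerals $(q,B-q)$. When reading the pair back, block unless the two values read have sum $B$. Reading can only undercount. So, as long as the budget is intact, a read either blocks or returns $q$.

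To traverse $y$, add for each data sort σ a *context sort* $\sigma^\circ$ of the same width. Add a constant top of sort $\delta^\circ$. For each data symbol $f:\sigma_1\times\dots\times\sigma_r\to\sigma$ and each $1\le i\le r$, add a *frame* symbol $f_i$ of sort $\sigma_i^\circ$. Its arguments are:

- an enclosing context, of sort $\sigma^\circ$;
- the arguments of $f$ other than the $i$-th;
- a stored pair for each of the first $i-1$ arguments.

A context term κ denotes a data context, by $\mathrm{top}[t]=t$ and $f_i(\kappa,\dots)[t]=\kappa[f(\dots,t,\dots)]$.

The traversal maintains a context κ and a term $t$. It starts in mode *down* with $\kappa=\mathrm{top}$ and $t=y$. In mode *up*, a work counter holds $A(t)$.

- *Down.* Open $t$ as some $f(t_1,\dots,t_r)$. If $r=0$, rebuild it, compute $A(t)$, and switch to up. Otherwise push the frame $f_1$ and continue down with $t:=t_1$.
- *Up.* Open κ.
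  - On a frame $f_i$ with $i<r$, rebuild it as $f_{i+1}$, storing $t$ and $A(t)$ in it. Continue down with the next argument.
  - On a frame $f_r$, read back the stored sets, build $f(t_1,\dots,t_{r-1},t)$, and compute its set $A$. Continue up in the enclosing context.
  - On top, put $t$ in $y$, return all tokens to $z$, and answer whether $x\in A(t)$.

We check the three properties required of a test.

First, $\kappa[t]$ never increases, whatever happens to the counters. Opening $t$ replaces it by an exposed subterm of the same sort. Opening κ replaces it by an exposed subterm $\kappa'$ of the same sort, so that $\kappa[t]=\kappa'[E[t]]$, where $E$ consists of the discarded frames. The widths on the path from $E[t]$ to $t$ are those on the path from κ to $\kappa'$, in reverse order. Hence $t$ is exposed in $E[t]$, and $\kappa'[t]\preceq\kappa[t]$. The remaining operations preserve $\kappa[t]$.

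Second, if the budget stays intact, the answer is correct for the final value of $y$. A subterm that has been rebuilt is never opened again during the traversal. By induction, every set that is computed or read back is the correct set for its subterm.

Together these show that every completed traversal amounts to losses and a test permitted in a faulty run.

Third, with a budget elementary in $n+c$, the exact traversal terminates and restores $y$. This budget does not depend on $y$. ∎

## 5. Lossy term rewriting: proof of Theorem B

Write $s\trianglelefteq t$ for homeomorphic embedding of unsorted terms. Equivalently, $t$ rewrites to $s$ by the embedding rules.

### Lower bound

Apply Lemma 2 to $\mathcal S_n$-terms, with $Y_j$ the set of terms of size at most $n+j$, and write the resulting sets as lists. This gives a bad sequence of length $K(n)$, computable in elementary time, with all widths equal to 1. By Lemma 3 and Theorem A(1), it remains to simulate term machines whose widths are all 1.

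Write a configuration as $q(v_1,\dots,v_m)$, where $q$ is the control state and a constant ⊥ stands for an empty register. Each instruction becomes a linear rule at the root. For example, an open becomes
$$q(f(y_1,y_2),\bot,\bot,\bar u)\to q'(\bot,y_1,y_2,\bar u).$$
A last rule rewrites any configuration in the final state to a new constant, which is the target. Exact runs give derivations.

Conversely, a derivation that reaches the target never erases its root control symbol. We follow it by a machine run, maintaining that each argument embeds in the content of the corresponding full register.

Embedding steps, moves and builds clearly preserve this. For an open, suppose $f(s_1,\dots,s_r)\trianglelefteq t$. Then $t$ has a subterm $f(t_1,\dots,t_r)$ with $s_i\trianglelefteq t_i$. It is exposed because all widths are 1, so the machine may choose it.

### Upper bound

We first need a standard slowing-down argument.

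**Lemma 4.** Let $g\ge n\ge2$. If $t_0,\dots,t_{\ell-1}$ is a bad sequence of $\mathcal S_n$-terms with $|t_i|\le g^{i+1}$, then $g^\ell\le K(4g)$. In particular, $2^{K(n)}\le K(4n)$.

*Proof.* Take new binary symbols $p_1,\dots,p_{3g}$, a unary symbol $s$ and a constant $0$. Replace $t_i$ by the block of terms $p_a(t_i,s^j(0))$, where $j$ decreases from $g^{i+1}-1$ to 0 and, for each $j$, the index $a$ runs through $1,\dots,3g$.

The new symbols occur only at roots, so the new sequence is bad. Block $i$ has $3g^{i+2}$ terms, each of size at most $3g^{i+1}$. For $i=0$ this size is at most $4g$. For $i>0$ it is at most the length of the preceding block. So the new sequence meets the conditions defining $K(4g)$, and it has at least $g^\ell$ terms.

For the last claim take $g=n$, and note that $n+i\le n^{i+1}$. ∎

Now fix an instance of size $n\ge2$, and put $g=2(n+1)(n+2)$.

**Lemma 5.** If $u\to_Ru'$ and $t\trianglelefteq u'$, there is a step $u_0\to_Ru_0'$ with $u_0\trianglelefteq u$, $t\trianglelefteq u_0'$ and $|u_0|\le g|t|$.

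*Proof.* An embedding is a symbol-preserving map on positions that preserves each relation "lies in the $i$-th argument of".

*Prune* a term with marked positions as follows.

- If it has no marks, replace it by one of its leaves.
- If its root is unmarked and only one argument has marks, replace it by that argument, pruned.
- Otherwise keep the root and prune every argument.

The result embeds in the original term. It retains the marked positions and the above relations between them. If there are $m\ge1$ marks, at most $2m$ marked or branching nodes are kept, each with at most $n$ additional leaves. So the size is at most $2(n+1)m$.

Write $u=C[l\theta]$ and $u'=C[r\theta]$, and fix an embedding of $t$ in $u'$. In $C$, mark the hole and the positions in the image. In each $\theta(x)$, mark every position of which some copy is in the image. Prune to obtain $C_0$ and $\theta_0$.

Then $u_0=C_0[l\theta_0]$ embeds in $u$, and $t$ embeds in $u_0'=C_0[r\theta_0]$. Finally,
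$$|u_0|\le2(n+1)(|t|+1)+2n(n+1)|t|\le g|t|.\qquad∎$$

Take a derivation from $s$ to $t$ with the least possible number $\ell$ of $R$-steps. Apply Lemma 5 backwards along it. We obtain terms $t=t_0,t_1,\dots,t_\ell\trianglelefteq s$, where $t_{i+1}$ rewrites in one $R$-step to a term above $t_i$, and $|t_i|\le g^{i+1}$.

This sequence is bad, since $t_i\trianglelefteq t_j$ with $i<j$ would save $R$-steps. By Lemma 4, its length and the sizes of its terms are at most $K(4g)$.

Exhaustive search computes $K(4g)$, and then looks for such a sequence, in time elementary in $K(4g)$. Since $2^{K(m)}\le K(4m)$, the total time is at most $K(O(n^2))$. This proves completeness.

### Comparison with the fast-growing hierarchy

For each α below the small Veblen ordinal, Lepper [11] constructs a simply terminating system whose derivation length function eventually dominates the Hardy function $H^\alpha$. Derivations of such a system are bad sequences of at most exponential growth. By Lemma 4, $K(4n)$ eventually dominates every such $H^\alpha$.

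Diagonalizing against machines that run for $K(4n)$ steps therefore gives a problem in $\mathrm{Time}[K]$ outside $\mathbf F_{\varepsilon_0}$. That class is closed under elementary reductions, so it does not contain lossy term reachability. ∎

## 6. Graph rewriting: proof of Theorem C

We use the setting of [7, 10]. A *graph* has labelled hyperedges, each attached to a tuple of vertices. Rules are applied by single-pushout rewriting. Our rules only delete matched items and add new ones.

Matches are *conflict-free*: they need not be injective, but they may not identify a deleted item with a preserved one. The proof also works if matches must be injective.

A *minor step* does one of three things:

- it deletes an edge;
- it deletes a vertex together with its incident edges;
- it *contracts* an edge, that is, deletes it and merges its vertices according to some partition.

*Reachability modulo minors* asks whether one given graph can be turned into another by rule applications and minor steps. Our target will be a single edge, and the intended derivations need no minor steps until that edge appears. So the bound also holds for the coverability problem of [7, 10].

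### A bad sequence of terms

For $1\le a\le n$ take a sort $a$ of width $a$. Take also a sort *forest* of width $n+1$, with symbols
$$\mathrm{node}_a:\mathit{forest}\to a,\qquad \mathrm{add}_a:a\times\mathit{forest}\to\mathit{forest},\qquad\mathrm{empty}:\mathit{forest}.$$
Encode a tree with root label $a$ as $\mathrm{node}_a$ applied to the forest of its children, in any fixed order.

This is a reflection from gap embedding to $\preceq$. Tree sorts are narrower than *forest*, so an embedding of forests stays on the spine and sends distinct entries into distinct entries. By induction this gives an injection preserving labels and infima. Exposure gives the gap condition.

View each tree as a one-entry forest, so that all encodings have the same sort. Lemma 2 and the list encoding now give a bad sequence of terms of length $\mathrm{Fr}(n)$, computable in elementary time. By Lemma 3 and Theorem A(1), it remains to simulate term machines with arbitrary widths.

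### The simulation

We represent width by connectivity. Friedman, Robertson and Seymour [4] used this idea to relate the gap condition to minors.

A *port* of sort σ is a tuple of distinct vertices whose length is the width of σ. Encode a term by giving each subterm occurrence its own port, all disjoint. For an occurrence $f(t_1,\dots,t_r)$, add one edge labelled $f$, attached to its own port followed by the ports of $t_1,\dots,t_r$.

A configuration consists of the encodings of the full registers and one *control edge*. This edge is labelled by the state and attached to the root ports of the registers. Every rule replaces the control edge.

- A **move** only changes the control edge.
- A **build** adds a fresh port and an $f$-edge.
- An **open** matches and deletes an $f$-edge whose first port is the port $v_1,\dots,v_w$ of the source register. The other ports of that edge become register ports. The control edge temporarily stays attached to $v_1,\dots,v_w$. Then $w$ auxiliary rules delete these vertices one at a time, each preserving all other vertices of the control edge.

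Discarded terms remain as junk. A last rule replaces the control edge of the final state by a new nullary edge, which is the target.

Exact runs give derivations with injective matches. At the end, everything except the target edge can be deleted.

### Soundness

Fix a derivation that reaches the target. It never loses its control edge. Moreover, at each open, the vertices $v_1,\dots,v_w$ are distinct. Otherwise one of the auxiliary rules would have to delete and preserve the same vertex.

Let $G$ be the current graph without its control edge. We maintain the following data:

- a reachable machine configuration with the current control state;
- a graph $U$, which is the disjoint union of the encodings of that configuration's registers and some junk;
- pairwise disjoint sets $B_v\subseteq V(U)$, for $v\in V(G)$;
- a label-preserving injection μ from the edges of $G$ to the edges of $U$.

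They satisfy three conditions.

1. If $v$ is the $l$-th vertex of an edge $\eta$, then the $l$-th vertex of $\mu(\eta)$ lies in $B_v$.
2. Any two vertices of $B_v$ are joined by a sequence within $B_v$ in which consecutive vertices share an edge outside the image of μ.
3. If $v$ is the $l$-th vertex of a register's port in $G$, then the $l$-th vertex of its port in $U$ lies in $B_v$.

*Minor steps.* Deletions preserve these conditions. When an edge η is contracted, take the unions of the corresponding sets $B_v$. Condition 2 still holds, because $\mu(\eta)$ leaves the image of μ.

*Moves and builds.* Perform the same operation in the machine and in $U$, with singleton sets $B_v$ for the fresh vertices. For a new edge, condition 1 follows from condition 3.

*Opens.* Suppose the rule matches an $f$-edge η at the port $v_1,\dots,v_w$, and let $t$ be the content of the source register in the machine. By conditions 1–3, each $B_{v_l}$ connects the port of $t$ to the first port of $\mu(\eta)$. So $\mu(\eta)$ is the edge of a subterm $t'=f(t_1,\dots,t_r)$ of $t$.

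Let $t''$ lie on the path from $t$ to $t'$. Every connection between the ports of $t$ and $t'$ meets the port of $t''$. That port therefore meets the $w$ disjoint sets $B_{v_1},\dots,B_{v_w}$, so $t''$ has width at least $w$. Hence $t'$ is exposed, and the machine may open it.

Delete $\mu(\eta)$ from $U$. This separates the encodings of $t_1,\dots,t_r$ from each other and from the rest of $t$, which becomes junk. Condition 2 is unaffected, since $\mu(\eta)$ was in the image of μ. Condition 3 for the new ports follows from condition 1. The auxiliary rules act on $G$ as vertex deletions.

Thus the machine reaches its final state. This proves hardness.

### Unprovability

The correctness proof of this reduction uses only finite combinatorics and induction on natural numbers. It never assumes that an ordering is a wqo. It can therefore be carried out in Peano arithmetic.

Argue in that theory. Suppose that for some $n$ the bad sequences defining $\mathrm{Fr}(n)$ have unbounded length. Then the entire infinite sequence generated by Lemma 2 is bad. By Lemma 1, our construction reduces the halting problem to reachability modulo minors, which is then undecidable.

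So Peano arithmetic proves that decidability implies the finiteness of every $\mathrm{Fr}(n)$. Since Π¹₁-CA₀ does not prove the latter [18], it does not prove decidability. ∎

## 7. Words: proof of Theorem D

Fix an alphabet $\Sigma=\Gamma\cup\{\#\}$ of size $k$, where $\Gamma=\{a_0,\dots,a_{k-2}\}$. Write ⊑ for the subword ordering. The problems are as follows.

- **EP[Rat]:** does a given rational relation contain a pair $(u,v)$ with $u\sqsubseteq v$?
- **LR[Rat]:** given a rational relation $R$ and words $w,w'$, can $w$ reach $w'$ by $R$-steps, each preceded and followed by losses of letters?
- **LR[1-bld]:** the same question, where $R$ changes lengths by at most one.
- **LCS:** reachability for a finite control with one lossy FIFO channel over Σ.

For a nonempty word $u=u_1\cdots u_m$, let $\mathrm{Av}(u)$ be the set of words that do not have $u$ as a subword. Finite sets are ordered by equality, and products componentwise.

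**Lemma 6.** For a finite set $Q$, there is a polynomial-time reflection
$$\rho:Q\times\mathrm{Av}(u)\to(\Gamma^*)^N,\qquad N=(|Q|+1)m,$$
such that $\rho(q,w)$ has total length at most $|w|+1$.

*Proof.* Greedy matching gives $w=w_1u_1w_2\cdots u_{p-1}w_p$, where $p\le m$ and the letter $u_i$ does not occur in $w_i$. Rename each $w_i$ by a fixed bijection $\Sigma\setminus\{u_i\}\to\Gamma$, and pad with empty words to get $m$ components.

Append $|Q|m$ further components, all empty except for one letter at position $(q,p)$. Comparable images have the same $q$ and $p$, and their factors embed one by one. ∎

### Lower bounds

*A bad sequence.* We use the ordinal codes of [3, 8]. Put $\beta(a_{i_1}\cdots a_{i_r})=\omega^{i_1}+\dots+\omega^{i_r}$. For $w_i\in\Gamma^*$ put
$$\pi(w_1\#\cdots w_p\#w_{p+1})=\omega^{\beta(w_1\cdots w_p)}+\dots+\omega^{\beta(w_1)}.$$
Deleting a letter cannot increase π. Every ordinal below $\omega^{\omega^{k-1}}$ has a code, which is easily computed from its Cantor normal form [8, Lemma 1].

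Let $u=a_{k-2}^n\#$. The Hardy computation from $(\pi(u),n)$ has steps $(\alpha+1,m)\to(\alpha,m+1)$ and $(\lambda,m)\to(\lambda_m,m)$. It ends at $(0,F_{\omega^{k-1}}(n))$, so it takes at least $F_{\omega^{k-1}}(n)-n$ steps.

Its ordinals decrease strictly. So the codes of the ordinals after the first form a bad sequence in $\mathrm{Av}(u)$. The $j$-th code is computable in time elementary in $n+j$. Lemma 6 turns this into a bad sequence in $X_n=(\Gamma^*)^{2n+2}$.

*Implementation.* Consider machines with finitely many lossy FIFO queues over Γ and emptiness tests. A counter is a queue over one letter. A register is a tuple of queues. Guessing is immediate.

To test a register, move each component letter by letter to a scratch queue and back, checking after each transfer that the source queue is empty. Letters pass through the finite control, so the register cannot increase, whatever the counters do. The tuple of words read on the way out lies between the final and initial values of the register.

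Meanwhile, a budgeted computation greedily matches the pattern against the letters read. The budget it needs depends only on $n$ and the pattern. If the budget stays intact, the answer is correct for the tuple read.

These machines therefore implement $(X_n)$. By Theorem A(1) and the usual padding [15], their control-state reachability problem is $\mathbf F_{\omega^{k-1}}$-hard.

*LCS.* Store the queues as $v_1\#\cdots v_m\#$, and execute each instruction by one rotation of the channel. Each separator is read before it is rewritten, so no additional separator is ever created. The target channel content is $\#^m$. A successful run thus loses no separator, and all its losses are losses in the queues.

*LR[1-bld].* Add one #-terminated field for each control state. These fields are empty, except for one letter in the field of the current state. The one-step relation $R$ on such words is rational and changes lengths by at most one. After the loss of a separator or of the state letter, no step applies and the target is unreachable.

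*EP[Rat].* As in [8], take this instance $(R,w,w')$ and form the concatenation $\{(w',\varepsilon)\}\cdot R^+\cdot\{(\varepsilon,w)\}$. Its elements are the pairs
$$(w'u_1\cdots u_p,\ v_1\cdots v_pw)\qquad\text{with }u_i\mathrel Rv_i.$$
All the displayed factors end in # and have the same number of separators. So the left word embeds in the right word exactly when $w'\sqsubseteq v_1$, $u_i\sqsubseteq v_{i+1}$ for all $i<p$, and $u_p\sqsubseteq w$. These conditions describe a lossy derivation from $w$ to $w'$.

### Upper bounds

For LR[Rat] the bound is [8, Proposition 3].

For the other two problems we use the length function theorem of [16]. It bounds the length of bad sequences in $\Sigma^*$ with $|w_i|\le n+i$ by a Hardy function of index $\omega^{\omega^{k-1}}$, over a polynomial base function, evaluated at $O(n)$. A search elementary in that bound lies in $\mathbf F_{\omega^{k-1}}$ [15].

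Joining a fixed number of components with # is a reflection from $(\Gamma^*)^N$ to $\Sigma^*$. By Lemma 6, the same bound therefore applies to $Q\times\mathrm{Av}(u)$, with $n$ increased by a polynomial in $|Q|$ and $|u|$.

It remains to show that shortest witnesses give controlled bad sequences in such a set. Let ζ be a word listing every letter of Σ.

*LCS.* We may assume that each transition reads or writes at most one letter. Take a shortest run to the target $(q_0,w_0)$, and work backwards through minimal predecessors along its transitions. This gives configurations $(q_i,w_i)$ with $|w_i|\le|w_0|+i$. By minimality of the run, the sequence is bad, and $(q_i,w_i)$ cannot cover the target in fewer than $i$ steps.

If $\zeta^{|Q|}w_0\sqsubseteq w_i$, then $(q_i,w_i)$ covers the target along a simple path of the control graph, using one copy of ζ for each read. This takes fewer than $|Q|$ steps. So for $i\ge|Q|$ the sequence lies in $Q\times\mathrm{Av}(\zeta^{|Q|}w_0)$.

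*EP[Rat].* We sharpen the cutting argument of [9]. Take a transducer with state set $Q$ whose transitions each read one letter or write one letter. Choose a shortest accepting path whose label $(u,v)$ satisfies $u\sqsubseteq v$, and fix an embedding.

Let $\Delta_i$ be the number of letters of $u$ read by the first $i$ transitions, minus the number of letters of $u$ embedded in the part of $v$ that those transitions write. Then $\Delta_0=0$ and $|\Delta_{i+1}-\Delta_i|\le1$.

Where $\Delta_i\ge0$, let $d_i$ be the factor of $u$ that has been read but not yet embedded. At the $r$-th such position, counting from zero, $|d_i|\le r$. Note that $d_i$ followed by the unread part of $u$ embeds in the unwritten part of $v$. This gives two ways to shorten the path.

- If two such positions $i<j$ have the same state and $d_i\sqsubseteq d_j$, cut out the transitions between them.
- If $i\ge|Q|$ and $\zeta^{|Q|}\sqsubseteq d_i$, replace the first $i$ transitions by a simple path. The word read on that path embeds in $d_i$.

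Neither is possible on a shortest path. So after discarding the first $|Q|$ such positions, the pairs (state, $d_i$) form a controlled bad sequence in $Q\times\mathrm{Av}(\zeta^{|Q|})$.

Reversing the path changes the sign of Δ, so the positions with $\Delta_i\le0$ are bounded in the same way. This bounds the length of the whole path. ∎

## 8. What remains open

Theorems B and D are completeness results, but Theorem C is only a lower bound. I do not know whether reachability modulo minors is hard for the length function of the full graph minor theorem. By Theorem A(2), it would suffice to implement guessing and minor testing on finite sets of arbitrary graphs by local lossy rules. No ordinal analysis of the graph minor theorem would be needed.
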